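\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\uh}{\mathfrak{U}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\tht}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cs}{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Morse and Oscillation Indices at All Energies]{Morse and Oscillation Indices at All Energies in the Planar Anisotropic Kepler Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

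\begin{abstract}
We compare the Morse index $m^-$ of a non-homothetic solution of the planar anisotropic Kepler problem with the number $i$ of zeros of its angular velocity. For every positive $C^2$ potential homogeneous of degree $-\al\in(-2,0)$, we prove that $m^-\le i+1$ at positive energy, $i-1\le m^-\le i$ at zero energy, and $m^-\ge i+1$ at negative energy. Every pair of non-negative integers allowed by these inequalities occurs. At zero energy an explicit integral decides between the two values. This corrects and extends a theorem of Hu and Yu on zero energy solutions with non-degenerate limits.
\end{abstract}

\maketitle

\section{Introduction}

Variational methods for singular Lagrangian systems require information on the Morse indices of solutions which collide with the singularity or escape to infinity. We consider this question for the planar system
\begin{equation}\label{eq: Lag}
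\ddot x=\nabla U(x),\qquad U(x)=\frac{\uh(\tht)}{r^{\al}},\qquad x=(r\cos\tht,r\sin\tht),
\end{equation}
where $0<\al<2$ and $\uh\in C^2(\mathbb S^1,(0,+\infty))$. The model case, due to Gutzwiller \cite{Gz} and studied by Devaney \cite{Dv}, is
\begin{equation}\label{eq: Gz}
U(x)=(\mu x_1^2+x_2^2)^{-1/2},\qquad \mu>1.
\end{equation}

Unless stated otherwise, a solution is taken on its maximal interval $(T^-,T^+)$. Its energy is $h=\frac12|\dot x|^2-U(x)$. It is \textbf{homothetic} if $\tht$ is constant, and it \textbf{has a collision} if one of $T^\pm$ is finite. The second variation of the action is
$$Q(\xi)=\int|\dot\xi|^2+D^2U(x)[\xi,\xi]\,dt .$$

\begin{defi}
The \textbf{Morse index} $m^-(x)$ is the supremum of the dimensions of spaces of $W^{1,2}$ maps $\xi:(T^-,T^+)\to\rr^2$ with compact support on which $Q$ is negative definite. For a non-homothetic solution, the zeros of $\dot\tht$ are called \textbf{turning times}, and their number $i(x)$ is the \textbf{oscillation index}.
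\end{defi}

Hu and Yu \cite{HY} discovered that these two indices are related when $h=0$. Set
$$\Delta(\tht)=\frac{(2-\al)^2}{2}\uh(\tht)+4\uh_{\tht\tht}(\tht),$$
and suppose that the limits $\tht_0^\pm$ of $\tht(t)$ are non-degenerate critical points of $\uh$. Theorem 1.2 of \cite{HY} (we refer to the arXiv version) states that both indices are infinite if one of $\Delta(\tht_0^\pm)$ is negative. If both are positive, it states that $m^-(x)-i(x)$ is $0$ or $1$, and is $0$ when $\tht_0^-$ is a local minimizer.

Our first result computes the Morse index at zero energy with no assumption on the critical points or on $\Delta$. Let $p=r^2\dot\tht/|\dot x|$ be the signed distance from the origin to the tangent line of the trajectory. If the turning times are $t_1,\dots,t_n$, consider the finite part integral
\begin{equation}\label{eq: S}
\cs=\lim_{\vep\to0^+}\Big(\int_{\{|t-t_j|>\vep\ \forall j\}}\frac{dt}{p^2}-\frac2\vep\sum_{j=1}^n\frac1{\dot p(t_j)^2}\Big)\in(-\infty,+\infty].
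\end{equation}

\begin{thm}\label{thm: zero}
Let $x$ be a non-homothetic zero energy solution of \eqref{eq: Lag}. Then $\tht(t)$ converges to critical points $\tht_0^\pm$ of $\uh$ as $t\to T^\pm$, and the following hold.
\begin{enumerate}
\item[(a).] $m^-(x)=+\infty$ if and only if $i(x)=+\infty$. This happens if one of $\Delta(\tht_0^\pm)$ is negative, and does not happen if both are positive.
\item[(b).] If $i(x)<+\infty$, then
$$m^-(x)=\begin{cases}i(x),&\text{if }\cs>0,\\ i(x)-1,&\text{if }\cs\le0.\end{cases}$$
\item[(c).] $m^-(x)=i(x)$ if $x$ has a collision, or if one of $\tht_0^\pm$ is a local minimizer of $\uh$, degenerate or not.
\end{enumerate}
\end{thm}

So the second value of $m^--i$ is $-1$, and the value $+1$ in \cite{HY} never occurs. This correction is already needed in the model case.

\begin{prop}\label{prop: Gz}
For the potential \eqref{eq: Gz} with $1<\mu\le9/8$, the zero energy solution with $x(0)=(0,1)$ and $\dot x(0)=(-\sqrt2,0)$ has $i(x)=2$ and $m^-(x)=1$.
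\end{prop}

For $1<\mu<9/8$ all critical points of this $\uh$ are non-degenerate with $\Delta>0$, so the example satisfies the hypotheses of \cite[Theorem 1.2(b)]{HY}.

The method of \cite{HY} uses the two Jacobi fields generated by time translation and scaling. They span a Lagrangian subspace only when $h=0$. Nevertheless one half of the comparison survives at every energy, and the sign of the energy decides which half.

\begin{thm}\label{thm: nonzero}
Let $x$ be a non-homothetic solution of \eqref{eq: Lag} with energy $h$.
\begin{enumerate}
\item[(a).] If $h>0$, then $m^-(x)\le i(x)+1$. If moreover $x$ has a collision, then $m^-(x)\le i(x)$.
\item[(b).] If $h<0$, then $m^-(x)\ge i(x)+1$.
\end{enumerate}
\end{thm}

There are no other general restrictions on finite values of the two indices.

\begin{thm}\label{thm: real}
Fix $\al\in(0,2)$, $h\in\rr$ and integers $n,m\ge0$. There exist a positive $\uh\in C^\infty(\mathbb S^1)$ and a non-homothetic solution of energy $h$ with $i(x)=n$ and $m^-(x)=m$ if and only if
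$$\begin{cases}m\le n+1,&\text{when }h>0,\\ n-1\le m\le n,&\text{when }h=0,\\ m\ge n+1,&\text{when }h<0.\end{cases}$$
\end{thm}

\begin{rem}
For the $N$-body problem, criteria for finite or infinite index like those in Theorem \ref{thm: zero}(a) were found by Barutello and Secchi \cite{BS} and by Barutello, Hu, Portaluri and Terracini \cite{BHPT}. Growth rates of the index are given in \cite{HOY}, and for partial collisions in \cite{HPW}. Exact values at non-zero energy have been obtained for homothetic solutions \cite{HOY, OP} and for classes of homographic solutions \cite{HOYZ}. We do not know of an earlier comparison between $m^-$ and $i$ at non-zero energy.
\end{rem}

\begin{rem}
The reduction to normal variations is classical (see \cite{Bi}), as are the Sturm and Picone arguments we use (see \cite[Chapter XI]{Ha}). Sturm theory has been applied to Kepler-type problems in \cite{BTV, BOPW}, and fixed and free time indices of brake orbits are compared in \cite{AHPW}. The idea of detecting turning times through the scaling symmetry belongs to \cite{HY}: up to a constant factor, $p$ is the normal component of their scaling field. The main new ingredient is the identity \eqref{eq: Picone}, whose remainder has the sign of $h$ for every potential.
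\end{rem}

Section \ref{sec: McGehee} describes the ends of a solution, and Section \ref{sec: linear} analyzes the linearized equation. Theorems \ref{thm: zero} and \ref{thm: nonzero} are proved in Section \ref{sec: indices}, Theorem \ref{thm: real} in Section \ref{sec: real}, and Proposition \ref{prop: Gz} in Section \ref{sec: app}. The appendix contains the Sturm theory we need.

\section{McGehee coordinates and the ends of a solution}\label{sec: McGehee}

From now on $x$ is non-homothetic, and
$$\bt=1-\frac\al2,\qquad \gm=1+\frac\al2,\qquad V=|\dot x|,\qquad P=r\dot r,\qquad J=r^2\dot\tht .$$
Then $V^2=2(U+h)=(P^2+J^2)/r^2$ and
\begin{equation}\label{eq: PJ}
\dot P=\bt V^2+\al h=2\bt U+2h,\qquad \dot J=r^{-\al}\uh_\tht(\tht).
\end{equation}

\begin{lem}\label{lem: ends}
\begin{enumerate}
\item[(a).] The zeros of $J$ are simple.
\item[(b).] Near a finite end $T^\pm$, $r$ tends monotonically to $0$ and $cr^\bt\le|P|\le Cr^\bt$ for some $c,C>0$. Hence at such an end
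$$\int\frac{dt}{r^2}=+\infty,\qquad\int\frac{dt}{|P|}<+\infty,\qquad\frac P{V^2}\to0 .$$
\item[(c).] If $h\ge0$, then $P$ has at most one zero, which is simple, and it has none if $x$ has a collision. Moreover $\int_{T^-}^{T^+}V^{-2}dt=+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). If $J=\dot J=0$ at some time, then $\dot\tht=\uh_\tht=0$ there, and $x$ is homothetic by uniqueness.

(b). Let $T^-$ be finite. Since $V$ is bounded where $r\ge1$, $r$ is bounded near $T^-$, and so $|P|\le rV\le Cr^\bt$. Thus $r^2$ has a limit, which is $0$ by maximality. Now $P\to0$ and $\dot P\ge c_1r^{-\al}$. Therefore $P>0$ and $\frac d{dt}P^2\ge2c_1r^{1-\al}\dot r$, which integrates to the lower bound. For the integrals use $dt=r\,dr/P$.

(c). By \eqref{eq: PJ}, $\dot P>0$, and $P\to0$ at a collision. In at least one time direction $r$ is eventually increasing. That end is infinite and $V$ is bounded there.
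\end{proof}

In McGehee's variables \cite{Mg} $v=r^{-\bt}P$, $u=r^{-\bt}J$, with $dt=r^\gm d\tau$ and $'=d/d\tau$, the solutions of energy $h$ satisfy
\begin{equation}\label{eq: McG}
r'=rv,\qquad\tht'=u,\qquad v'=\bt u^2+\al hr^\al,\qquad u'=\uh_\tht(\tht)-\bt uv .
\end{equation}
We write the energy identity as
\begin{equation}\label{eq: E}
E:=\frac{v^2}2-hr^\al=\uh(\tht)-\frac{u^2}2,\qquad\text{and note that }E'=\bt u^2v .
\end{equation}
We will also use
\begin{equation}\label{eq: p}
p^2=\frac{r^2u^2}{u^2+v^2},\qquad\frac{dt}{p^2}=r^{-\bt}\Big(1+\frac{v^2}{u^2}\Big)d\tau .
\end{equation}

For isolated critical points, the convergence in the next lemma is due to Devaney; see \cite[Theorem 1.1]{HY}.

\begin{lem}\label{lem: limit}
Let $h=0$. Then $\tau$ ranges over $\rr$. As $\tau\to\pm\infty$, $u\to0$, $\tht$ tends to a critical point $\tht_0^\pm$ of $\uh$, and $v^2\to2\uh(\tht_0^\pm)$. The function $f=r^{\bt/2}u$ satisfies
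\begin{equation}\label{eq: f}
4f''=\big(\Delta(\tht)-3\bt^2u^2\big)f .
\end{equation}
\end{lem}

\begin{proof}
The point $(u,v,\tht)$ moves on the compact set $u^2+v^2=2\uh(\tht)$, so the flow is complete. Since $v'=\bt u^2$, $v$ converges and $u\in L^2(\rr)$. As $u'$ and $u''$ are bounded, $u$ and $u'$ tend to $0$. Hence $\uh_\tht(\tht)\to0$, and the limits of $v$ are non-zero.

Suppose the lift of $\tht$ to $\rr$ has no finite limit. Then some arc of $\mathbb S^1$ is crossed for arbitrarily large $|\tau|$, and $\uh_\tht$ vanishes on it. During a crossing $u'=-\bt vu$, so $u$ keeps its sign and changes by $\bt|\int v\,d\tht|$. This is bounded away from zero, contradicting $u\to0$.

Finally, \eqref{eq: f} follows by differentiation from \eqref{eq: McG} and $v^2=2\uh-u^2$.
\end{proof}

\section{Analysis of the linearized equation}\label{sec: linear}

Where $V\ne0$, let $\e=\dot x/V$, let $\n$ be $\e$ rotated by $\pi/2$, and define $\om$ by $\dot\e=\om\n$. Write $U_{\e\n}=D^2U[\e,\n]$, and so on. Differentiating $\nabla U(x)=\dot V\e+\om V\n$ gives
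\begin{equation}\label{eq: frame}
VU_{\e\e}=\ddot V-\om^2V,\qquad VU_{\e\n}=\dot\om V+2\om\dot V .
\end{equation}
Put $q=U_{\n\n}-3\om^2$. For a scalar $y\in W^{1,2}$ with compact support in $\{V\ne0\}$, set
$$I(y)=\int\dot y^2+qy^2\,dt,\qquad\ell(y)=\int\frac{2\om y}V\,dt .$$
Let $\ind I$ be the index of $I$ on such functions. Integration by parts gives, for $f\in C^2$ and compactly supported $\psi$,
\begin{equation}\label{eq: ground}
I(f\psi)=\int f^2\dot\psi^2+f(-\ddot f+qf)\psi^2\,dt .
\end{equation}

If $\xi=w\dot x+y\n$, then $\dot\xi=(\dot wV+w\dot V-\om y)\e+(\dot y+w\om V)\n$. By \eqref{eq: frame},
\begin{equation}\label{eq: split}
|\dot\xi|^2+D^2U[\xi,\xi]=(V\dot w-2\om y)^2+\dot y^2+qy^2+\frac d{dt}\big(w^2V\dot V+2\om Vwy\big).
\end{equation}

\begin{lem}\label{lem: p}
Where $V\ne0$, the function $p=J/V$ satisfies $\dot p=\om P/V$ and
\begin{gather}
-\ddot p+qp=\al h\,\frac{2\om}V,\label{eq: Lp}\\
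\frac{2\om p}V=\gm-\frac{\al h}{V^2}-\frac d{dt}\frac P{V^2}.\label{eq: omp}
\end{gather}
\end{lem}

\begin{proof}
We have $x=\sigma\e-p\n$ with $\sigma=P/V$. Differentiating, $\dot p=\om\sigma$ and $\dot\sigma=V-\om p$. Euler's identities for $U$ and $\nabla U$ give
$$\sigma\dot V=p\om V-\al U,\qquad\sigma U_{\e\n}=pU_{\n\n}-(\al+1)\om V .$$
Together with \eqref{eq: frame}, they yield
$$\ddot p=\sigma U_{\e\n}-\frac{2\om\sigma\dot V}V+\om V-\om^2p=qp-\frac{\al\om}V(V^2-2U),$$
which is \eqref{eq: Lp}. For \eqref{eq: omp}, insert \eqref{eq: PJ} and the first Euler identity in $\frac d{dt}(P/V^2)=(\dot P-2\sigma\dot V)/V^2$.
\end{proof}

The right side of \eqref{eq: Lp} has no definite sign relative to $p$. This changes when $p$ is multiplied by a suitable factor.

\begin{prop}\label{prop: Picone}
On an interval where $JP\ne0$, let $g>0$ solve $\dot g=\al hg/P$, and let $\rho=\dot p/p+\al h/P$ be the logarithmic derivative of $pg$. Then
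\begin{equation}\label{eq: Picone}
\dot y^2+qy^2=(\dot y-\rho y)^2+\al\bt h\frac{V^2}{P^2}y^2+\frac d{dt}(\rho y^2).
\end{equation}
In particular, for $\psi$ with compact support in this interval,
\begin{equation}\label{eq: pg}
I(pg\psi)=\int p^2g^2\Big(\dot\psi^2+\al\bt h\frac{V^2}{P^2}\psi^2\Big)dt .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem: p}, $\ddot p+2\al h\dot p/P=qp$. With \eqref{eq: PJ} we get
$$\dot\rho+\rho^2=\frac{\ddot p}p+\frac{2\al h\dot p}{pP}+\frac{\al h(\al h-\dot P)}{P^2}=q-\al\bt h\frac{V^2}{P^2},$$
which is equivalent to \eqref{eq: Picone}.
\end{proof}

\begin{rem}\label{rem: cutoff}
Let $a>0$ be continuous on an open interval, with $\int dt/a=+\infty$ at both ends. Then there are compactly supported cutoffs $\psi$, equal to $1$ on any given compact interval and monotone on each side of it, with $\int a\dot\psi^2dt$ arbitrarily small. It suffices to take $\psi$ piecewise linear in the variable $\int dt/a$.
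\end{rem}

\begin{lem}\label{lem: reduce}
\begin{enumerate}
\item[(a).] If $h\ge0$, then $m^-(x)=\ind I$.
\item[(b).] If $h<0$, both $T^\pm$ are finite and $V$ never vanishes, then $m^-(x)=\ind I-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be supported in $[a,b]$, and put $N_{a,b}=\int_a^bV^{-2}dt$. By \eqref{eq: split} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: min}
\min_{w\in W_0^{1,2}(a,b)}Q(w\dot x+y\n)=I(y)+\frac{\ell(y)^2}{N_{a,b}},
\end{equation}
and the minimizer depends linearly on $y$. Hence $\ind I-1\le m^-(x)\le\ind I$. If $h\ge0$, then $N_{a,b}\to+\infty$ as $[a,b]$ exhausts $(T^-,T^+)$, by Lemma \ref{lem: ends}(c). This proves (a).

For (b), let $T=T^+-T^-$ and $N=\int_{T^-}^{T^+}V^{-2}dt<+\infty$. By \eqref{eq: min}, a finite dimensional negative space of $Q$ projects injectively onto a space $Y$ on which $I+\ell^2/N$ is negative definite. Since $|p|\le r$, Lemma \ref{lem: ends}(b) and Remark \ref{rem: cutoff} give cutoffs $\psi_k$, equal to $1$ on an exhausting sequence of intervals, with $\int p^2\dot\psi_k^2dt\to0$.

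For large $k$, \eqref{eq: Lp} gives $I(y,p\psi_k)=\al h\ell(y)$ for all $y\in Y$. By \eqref{eq: ground}, \eqref{eq: Lp}, \eqref{eq: omp} and $P/V^2\to0$, we have $I(p\psi_k)\to\al h(\gm T-\al hN)$. Therefore
$$I(y+cp\psi_k)\longrightarrow I(y)+\frac{\ell(y)^2}N-\frac{(\ell(y)-c\al hN)^2}N+\al\gm hTc^2 .$$
The limit is negative definite in $(y,c)\in Y\times\rr$. Thus $\ind I\ge\dim Y+1$.
\end{proof}

\section{Comparison of the Morse and oscillation indices}\label{sec: indices}

\begin{proof}[Proof of Theorem \ref{thm: zero}]
The limits exist by Lemma \ref{lem: limit}. By \eqref{eq: Lp}, $p$ is a non-trivial solution of $\ddot y=qy$, and it has $i(x)$ zeros. Lemmas \ref{lem: reduce}(a) and \ref{lem: Sturm} now give (b) and the equivalence in (a). The rest of (a) follows from \eqref{eq: f} by Sturm comparison.

For (c) we may assume $i(x)<+\infty$. It is enough to show that $\int dt/p^2$ diverges at one end, for then $\cs=+\infty$. At a collision this follows from $|p|\le r$ and Lemma \ref{lem: ends}(b).

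Suppose there is no collision and, after reversing time if necessary, that $\tht_0^+$ is a local minimizer. Then $v$ increases to $v_+=\sqrt{2\uh(\tht_0^+)}$, since a negative limit would give a collision. Use $s=\log r$ as the variable and put $D=v_+^2-v^2$. For large $s$ we have $u^2=2\uh(\tht)-v^2\ge D\ge0$, so
$$\frac{dD}{ds}=-2\bt u^2\le-2\bt D .$$
Hence $D\le Ce^{-2\bt s}$, and $\int_k^{k+1}u^2ds\le C'e^{-2\bt k}$. By \eqref{eq: p} and the Cauchy--Schwarz inequality, the integral of $dt/p^2$ over $k\le s\le k+1$ is at least $ce^{\bt k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonzero}(a)]
We may assume $i(x)<+\infty$. By Lemma \ref{lem: ends}, the set $Z=\{JP=0\}$ has at most $i(x)+1$ points, and exactly $i(x)$ if there is a collision. Let $y$ vanish on $Z$. Near $t_0\in Z$ we have $\rho=O(|t-t_0|^{-1})$ and $y^2=o(|t-t_0|)$, so $\rho y^2\to0$. Integrating \eqref{eq: Picone} gives $I(y)\ge0$. Thus $m^-(x)=\ind I\le\#Z$.
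\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonzero}(b)]
Note that $r$ is bounded, because $U\ge-h>0$.

\emph{Step 1: an infinite end.} Take $\phi\in C_c^\infty$ with $\int\phi\,dt=0$, and let $w$ be the compactly supported solution of $\dot w=-\gm\phi$. For $\xi=\phi x+w\dot x$, homogeneity gives $-\ddot\xi+D^2U\xi=-\ddot\phi x-\bt\dot\phi\dot x$. Integrating by parts and using \eqref{eq: PJ},
$$Q(\xi)=\int-\ddot\phi(\phi r^2+wP)-\bt\dot\phi(\phi P+wV^2)\,dt=\int r^2\dot\phi^2+\al\gm h\phi^2\,dt .$$
A sufficiently dilated $\phi$ and all its translates supported in $(T^-,T^+)$ make this negative. So $m^-(x)=+\infty$ if one of $T^\pm$ is infinite. From now on both are finite.

\emph{Step 2: negative directions.} Call $t_*$ a \emph{starting point} if it is a turning time with $P(t_*)\ne0$, or if $t_*\in\{T^\pm\}$ and $i(x)<+\infty$. Let $\Omega$ be the component of $\{JP\ne0\}$ adjacent to $t_*$ on the side where $r$ is larger. The radius is monotone on $\Omega$ and is smallest at $t_*$. So different starting points give disjoint intervals, and the other end $t^*$ of $\Omega$ is not a collision.

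We claim that $\int dt/(pg)^2$ diverges at both ends of $\Omega$. At a turning time with $P\ne0$, $g$ is bounded and $p$ has a simple zero. At a collision, $g$ is bounded and $\int dt/p^2=+\infty$, by Lemma \ref{lem: ends}(b). The remaining case is $P(t^*)=0$. By \eqref{eq: PJ},
$$\frac d{dt}\log\frac g{|P|}=-\frac{\bt V^2}P,$$
so $g/|P|$ decreases as $r$ increases. Therefore $|p|g\le Cr|P|=O(|t-t^*|)$ near $t^*$, and the claim follows.

Since $h<0$, \eqref{eq: pg} and Remark \ref{rem: cutoff} give a function $y$ with compact support in $\Omega$ and $I(y)<0$. Thus $\ind I$ is at least the number of starting points.

\emph{Step 3: counting.} If $V$ never vanishes, then $J$ and $P$ have no common zero. There are $i(x)+2$ starting points, and Lemma \ref{lem: reduce}(b) gives the result.

Otherwise $V$ has exactly one zero $t_0$, since two zeros would make $x$ periodic. There are then $i(x)+1$ starting points. Given $y$ with compact support in $\{V\ne0\}$, solve $V\dot w=2\om y$ separately on the two sides of $t_0$, with $w=0$ near $T^\pm$. Although $w$ may jump at $t_0$, the field $\xi=w\dot x+y\n$ is in $W^{1,2}$, because $\dot x(t_0)=0$. The boundary term $w^2V\dot V=w^2\langle\dot x,\ddot x\rangle$ in \eqref{eq: split} vanishes at $t_0$. Hence $Q(\xi)=I(y)$, and $m^-(x)\ge\ind I\ge i(x)+1$.
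\end{proof}

\section{Solutions with prescribed indices}\label{sec: real}

The necessity in Theorem \ref{thm: real} has been proved, and we turn to existence. The scaling $x\mapsto\lambda x(\lambda^{-\gm}t)$ preserves both indices, so only the sign of $h$ matters. A smooth positive function on a compact interval of length less than $2\pi$ extends to $\mathbb S^1$. We may therefore construct $\uh$ along with the solution, as long as the range of $\tht$ is shorter than $2\pi$.

Suppose a smooth nowhere zero $u$ is prescribed and $(r,\tht,v)$ solves the first three equations of \eqref{eq: McG}. Define $\uh$ along the way by $\uh(\tht)=\frac12(u^2+v^2)-hr^\al$. Differentiating this formula gives the fourth equation. So when a solution enters angles where $\uh$ is not yet defined, we may continue $u$, or equivalently $J$, in any smooth nowhere zero way that keeps $\uh$ positive. We call this \emph{steering}.

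\subsection{Incoming arcs}

\begin{defi}
Let $h\in\{0,1\}$. An \textbf{arc of order $n$} consists of a smooth function $\uh<2$ on a compact interval $K$ of length less than $1$, and a solution of energy $h$ on $(-\infty,b]$ with $\tht\in K$, $\dot r<0$ and exactly $n$ turning times, such that
$$\tht(b)\in\partial K,\qquad r(b)\le1,\qquad\tfrac14<E(b)<\min_K\uh .$$
\end{defi}

By \eqref{eq: E}, $u(b)\ne0$, so an arc can be continued by steering.

\begin{lem}\label{lem: turns}
An arc of order $0$ with $E(b)>\frac12$ and $|K|<\frac1{40(n+1)}$ extends to an arc of order $n$. Each turning angle can be taken interior to the new interval, outside the original one, and not visited before its turning time.
\end{lem}

\begin{proof}
We add turning times one by one, keeping the interval shorter than $\frac1{20(n+1)}$. As long as $E>0$ we have $v<0$, $|u|\le2$ and $|v|\le\sqrt6$, so $0\le-E'\le5|\tht'|$. With at most $n$ changes of direction, $E$ therefore stays above $\frac14$.

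Given the current arc, extend $\uh<2$ smoothly over a very short interval beyond $\tht(b)$, with $\uh=\frac14$ at the new endpoint. Arrange that $\{\uh\le E(b)\}$ is an interval on which $\uh_\tht\ne0$. By \eqref{eq: E}, later zeros of $u$ occur only in this interval. The sign of $u'$ is the same at all of them, so there is at most one.

If $\tht$ stayed in the enlarged interval for all $\tau$, it would converge, with $u,u'\to0$. The limit would be a critical point with $\uh<E(b)$, which is impossible. Nor can $\tht$ reach the new endpoint, where $\uh<E$. So the solution turns once and reaches the opposite endpoint. Cutting the interval just beyond the turning angle restores the condition $E<\min\uh$ at the final time.
\end{proof}

Any arc can be \emph{closed by a collision} with no further turning time. Steer with $u=u_0(r)$, where $u_0=\pm\delta r^\al$ for small $r$ and $\int_0^{r(b)}(|u_0|+u_0^2)\,dr/r$ is small. Since $dE/dr=\bt u^2/r$ and $d\tht/dr=u/(rv)$, both $E$ and $\tht$ change little. For small $z=r^\al$ we have, with a constant $E_0>0$,
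$$E=E_0+\frac{\bt\delta^2}{2\al}z^2,\qquad\uh=E_0+\frac{\gm\delta^2}{2\al}z^2,\qquad\Big|\frac{d\tht}{dz}\Big|=\frac\delta{\al\sqrt{2(E+hz)}} .$$
So $\uh$ is smooth up to the final angle, where $\uh_\tht=0$ and $\uh_{\tht\tht}=2\al\gm E_0$. As $r\to0$, $r^\gm\om\to0$ and $r^{2+\al}U_{\n\n}\to\uh_{\tht\tht}-\al\uh$. Hence
\begin{equation}\label{eq: tail}
r^{2+\al}q\longrightarrow\al(1+\al)E_0>0 .
\end{equation}
The formulas for small $z$ are valid for any $h$, and \eqref{eq: tail} is locally uniform in $(E_0,h)$.

The next lemma changes the index form while hardly moving the trajectory.

\begin{lem}\label{lem: delta}
Let $x$ be an arc given by Lemma \ref{lem: turns}, with turning times $t_1<\dots<t_n$, and let $a$ be the final time of the original arc of order $0$. For any $\kappa_1,\dots,\kappa_n\in\rr$ there are arcs $x_\vep$ of order $n$, with potentials $\uh_\vep$, which agree with $x$ on $(-\infty,a]$ and have the following properties as $\vep\to0$. Their final times tend to $b$, they converge to $x$ in $C^2$, and for $t_n<c<b$ the measures $q_\vep dt$ on $[a,c]$ have bounded total variation and converge weakly to $q\,dt+\sum\kappa_j\delta_{t_j}$.
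\end{lem}

\begin{proof}
Fix an even, non-zero $\chi\in C_c^\infty(\rr\setminus\{0\})$ with $\chi\ge0$. Then
$$\int_\rr\chi''(\sigma^2)\,d\sigma=\frac34\int_0^\infty\chi(s)s^{-5/2}ds>0 .$$
Put $\uh_\vep=\uh+\vep^{3/2}\sum_jc_j\chi((\tht-\tht_j^\vep)/\vep)$. The centres are chosen successively: $t_j^\vep$ and $\tht_j^\vep$ are the $j$-th turning time and angle of the solution for the potential containing only the first $j-1$ bumps. The force changes by $O(\sqrt\vep)$. Gronwall's inequality gives the $C^2$ convergence, which preserves the number of turning times.

The $j$-th bump is first met at a time $t_j^\vep-O(\sqrt\vep)$. Set $\Theta_j=(\tht-\tht_j^\vep)/\vep$ and $\sigma=(t-t_j^\vep)/\sqrt\vep$. On bounded $\sigma$-intervals, the solutions with and without this bump both satisfy $d^2\Theta_j/d\sigma^2=\ddot\tht(t_j)+o(1)$, and they agree until the bump is met. So in both cases $\Theta_j\to\frac12\ddot\tht(t_j)\sigma^2$. Moreover
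$$q_\vep=q+o(1)+\vep^{-1/2}\,\frac{\dot r_\vep^2}{r_\vep^{2+\al}V_\vep^2}\sum_jc_j\chi''(\Theta_j).$$
Near $t_j$ the last term is bounded in $L^1$ and concentrates at $t_j$, with limiting mass
$$c_j\,r(t_j)^{-2-\al}\int_\rr\chi''\big(\tfrac12\ddot\tht(t_j)\sigma^2\big)\,d\sigma .$$
Choose $c_j$ to make this equal to $\kappa_j$. Every other passage through a bump is transversal, lasts a time $O(\vep)$, and contributes $O(\sqrt\vep)$ in $L^1$.
\end{proof}

Since $W^{1,2}(a,c)$ embeds compactly in $C^0[a,c]$, the forms $\int_a^cq_\vep y^2dt$ converge in norm to $\int_a^cqy^2dt+\sum\kappa_jy(t_j)^2$. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, solutions of $\ddot y=q_\vep y$ with fixed data at $a$ converge uniformly. The limit solves $\ddot y=qy$, except that $\dot y$ jumps by $\kappa_jy(t_j)$ at $t_j$.

\subsection{Proof of Theorem \ref{thm: real} for $h=0$}
When $h=0$ and $u>0$ we have $u=v_\tht/\bt$, so we can steer by prescribing an increasing function $v(\tht)$. Then
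\begin{equation}\label{eq: vtheta}
\frac{d\log r}{d\tht}=\frac vu,\qquad\frac{dt}{p^2}=r^{-\bt}\Big(1+\frac{v^2}{u^2}\Big)\frac{d\tht}u .
\end{equation}
Start with $v=-\sqrt2(1-\bt^2\tht^2/8)$ on a short interval $0<\tht\le\tht_1$, with $r=1$ at $\tht_1$. This is an arc of order $0$. Since $\bt v/u\le-3/\tht$, we have $r^{-\bt}=O(\tht^3)$, so $\int dt/p^2$ converges at $-\infty$. Extend the arc to order $n$ by Lemma \ref{lem: turns}. Closing it by a collision gives $m^-=i=n$, by Theorem \ref{thm: zero}(c).

To get $m^-=n-1$ when $n\ge1$, let $y$ be the solution of $\ddot y=qy$ which equals $p\int_{-\infty}^tp^{-2}dt$ for $t\le a$, and put $F=y/p$. Then $p\dot y-\dot py=1$, so $y(t_n)=-1/\dot p(t_n)$. A jump of $\dot y$ by $\kappa_ny(t_n)$ at $t_n$ therefore adds $-\kappa_n/\dot p(t_n)^2$ to $F$ at later times. Apply Lemma \ref{lem: delta} with $\kappa_n$ large and the other $\kappa_j$ zero. We obtain an arc of order $n$ with $F(-\infty)=0$ and $F(b)<0$.

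After a rotation and a reflection, $\tht(b)=0$ and $u(b)>0$. Fix a smooth $\bar v$ on $[0,1]$ with $\bar v(0)=0$, $\bar v_\tht>0$ on $[0,1)$, and $\bar v=1-\bt^2(1-\tht)^2/8$ near $1$. Steer with $v=v(b)+A\bar v(\tht)$. Uniformly for large $A$, $v/u$ is bounded on compact subsets of $[0,1)$, and $3\le(1-\tht)\bt v/u\le4$ near $1$. By \eqref{eq: vtheta}, the solution escapes to infinity and $\int_b^{+\infty}dt/p^2=O(1/A)$.

The corner of $v$ at $\tht=0$ can be rounded within an arbitrarily short interval to its right, keeping $u\ge u(b)/2$. This changes the integral arbitrarily little. For large $A$, \eqref{eq: SF} gives $\cs=F(b)+O(1/A)<0$, and so $m^-=n-1$. \qed

\subsection{Proof of Theorem \ref{thm: real} for $h>0$}
Let $h=1$. The incoming solution for $\uh\equiv1$ with a small constant $J>0$, stopped at $r=1$, is an arc of order $0$. Extend it to order $n$.

First let $m\le n$. If $n=0$, close the arc by a collision and apply Theorem \ref{thm: nonzero}(a). If $n\ge1$, take $a$ and $c$ as in Lemma \ref{lem: delta} and consider on $W^{1,2}(a,c)$ the form
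$$\tilde I(y)=\int_a^c\dot y^2+qy^2\,dt+\rho(a)y(a)^2-\rho(c)y(c)^2 .$$
By \eqref{eq: Picone}, it is positive definite on the functions vanishing at all $t_j$. It is also a compact perturbation of a coercive form. By weak compactness, $\tilde I+\kappa\sum y(t_j)^2$ is therefore coercive for large $\kappa$.

Choose $\kappa_j=-\kappa$ for $j\le m$ and $\kappa_j=\kappa$ for $j>m$. For large $\kappa$ the form $\tilde I+\sum\kappa_jy(t_j)^2$ is coercive on $\{y(t_1)=\dots=y(t_m)=0\}$, and negative definite on the span of $m$ fixed bump functions around $t_1,\dots,t_m$. For small $\vep$, the form $\tilde I_\vep$ of the arc $x_\vep$ has the same two properties. Close $x_\vep$ by a collision. Applying \eqref{eq: Picone} outside $[a,c]$ gives $I(y)\ge\tilde I_\vep(y|_{[a,c]})$, with equality for $y$ supported in $(a,c)$. Hence $m^-=m$.

Now let $m=n+1$. Take the arc just constructed with $n$ negative directions, and assume $J(b)>0$. By Theorem \ref{thm: nonzero}(a), it suffices to continue it without turning so that one more negative direction appears after time $b$. We steer by $J$:
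$$r\dot r=P,\qquad\dot P=\bt\frac{P^2+J^2}{r^2}+\al,\qquad\dot\tht=\frac J{r^2},\qquad U=\frac{P^2+J^2}{2r^2}-1 .$$
Fix $t_*>b$ such that the solution with $J\equiv0$ and the given $r(b),P(b)$ exists on $[b,t_*]$. Along it $E$ is a positive constant, so $P<0$ and $P^2>2r^2$. For small $\eta>0$, bring $J$ to the value $\eta$ during $[b,b+\eta]$, keeping it positive and bounded. Afterwards put
$$J=\eta+\delta^{-1/2}\zeta\big((t-t_*)/\delta\big),$$
where $\zeta$ is smooth, positive on $(0,1)$ and zero elsewhere, with $\bt\int\zeta^2=2r(t_*)^2|P(t_*)|$.

As $\delta\to0$, $r$ and $\tht$ change by $o(1)$ on $[t_*,t_*+\delta]$, while $P(t_*+\delta)\to-P(t_*)$. The potential stays positive, because $P^2>2r^2$ when $(t-t_*)/\delta$ is near $0$ or $1$, and $J\to+\infty$ in between. After the impulse, $\uh$ is a positive constant, $\dot r>\sqrt2$, and the remaining angle is $O(\eta)$.

Fix $\psi\in C_c^\infty(b,+\infty)$ equal to $1$ near $t_*$. On its support, away from the impulse, $p=O(\eta)$ and $\om/V$ is bounded. We use \eqref{eq: ground} and \eqref{eq: Lp}, together with \eqref{eq: omp} during the impulse, to get
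$$\limsup_{\delta\to0}I(p\psi)\le C\eta-2\al\frac{|P(t_*)|}{V(t_*)^2}.$$
This is negative for small $\eta$. \qed

\subsection{Proof of Theorem \ref{thm: real} for $h<0$}

\emph{Step 1: the initial arc.} Let $\uh=1+2\tht^2$ near $0$. On the ray $\tht=0$ the eigenvalues of $r^{2+\al}D^2U$ are $\al(\al+1)$ and $4-\al$. So $D^2U>0$ in the sector $0\le\tht\le\tht_1$, for small $\tht_1$.

Take $h=-1$ and use the variables $z=r^\al$, $u$, $\tht$, with $v>0$ determined by \eqref{eq: E}. The origin is a hyperbolic equilibrium of \eqref{eq: McG}. Its unstable manifold is locally a graph over $(z,\tht)$ and contains the homothetic orbit $u=\tht=0$. Thus there are solutions $x_\nu$ which leave a collision with $\tht>0$ and converge to the homothetic one as $\nu\to\infty$.

While $0<\tht\le\tht_1$, $J$ is positive and increasing. This prevents a second collision, and since $r$ is bounded, $x_\nu$ reaches the angle $\tht_1$. Until then $|dE/d\tht|\le2$, so $|E-1|\le2\tht_1$ and $u^2=O(\tht_1)$. At $v=-1$ we have $v'=\bt u^2-\al(E-\frac12)<0$, so the inequality $v\le-1$ persists once it holds. On the homothetic orbit $v\to-\sqrt2$. Hence the $\tau$-time spent by $x_\nu$ in $\{v\le-1\}$ before reaching $\tht_1$ tends to infinity, and its radius on arrival tends to $0$.

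Rescale and shift time so that the arrival takes place at $t=0$ and $r=1$. The energies $h_\nu<0$ now tend to $0$. A subsequence converges to a zero energy solution $x$ with $0\le\tht\le\tht_1$, $u\ge0$ and $v\le-1$ for $t\le0$. It is non-homothetic because $\uh_\tht(\tht_1)\ne0$. By Lemma \ref{lem: limit}, $\tht\to0$ and $E\to1$ in the past, so $1-2\tht_1\le E(0)<1$. By Lemma \ref{lem: ends}(a) it has no turning time. So it is an arc of order $0$, to which Lemma \ref{lem: turns} applies if $\tht_1$ is small.

\emph{Step 2: the case $m=n+1$.} Extend $x$ to order $n$ and close it by a collision, using a function $u_0(r)$. Continue $x_\nu$ in the same potential into the steered part. There use a fixed cutoff in $r$ to pass from its own $u$ to $u_0(r)$, and steer with $u_0(r)$ down to $r=0$. For large $\nu$ this gives a smooth potential and a solution, still called $x_\nu$, with two collisions, exactly $n$ turning times and $V\ne0$. We have $q_\nu\to q$ locally uniformly on $[0,T^+)$, where $T^+$ is the collision time of $x$. By \eqref{eq: tail}, $q_\nu>0$ on the final descent below a radius independent of $\nu$.

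Let $y$ and $y_\nu$ solve the equations $\ddot y=qy$ and $\ddot y=q_\nu y$, with value $0$ and derivative $1/p(0)$ at $t=0$. The function $F=y/p$ satisfies $\dot F=p^{-2}$, $F(0)=0$ and $F(T^+)=+\infty$. So $y$ has exactly $n$ zeros in $(0,T^+)$. Near the collision $|p|\asymp r^{1+\al}$ and $|dt/dr|\asymp r^{\al/2}$, whence $|y|\asymp r^{-\al/2}\to\infty$. Thus $y\dot y>0$ at times arbitrarily close to $T^+$. At such a time $y_\nu\dot y_\nu>0$ for large $\nu$, and $q_\nu>0$ prevents later zeros. Hence $y_\nu$ has exactly $n$ zeros with $t>0$.

For $t<0$ we have $D^2U>0$ along $x_\nu$. By \eqref{eq: min}, the index of $I$ on this part is at most $1$, so $y_\nu$ has at most one zero with $t<0$. In all, $y_\nu$ has at most $n+2$ zeros. Lemmas \ref{lem: Sturm}(a) and \ref{lem: reduce}(b) give $m^-(x_\nu)\le n+1$, and Theorem \ref{thm: nonzero}(b) gives equality.

\emph{Step 3: larger indices.} Fix this solution and a short interval $\Sigma$ of values of $s=\log r$ in its steered part. Replace $u$ on $\Sigma$ by any smooth nowhere zero function which agrees with it near $\partial\Sigma$ and has the same $\int_\Sigma u^2ds$. Since $dE/ds=\bt u^2$, the values of $E$ on $\partial\Sigma$ are unchanged, and $E$ stays between them. So $|v|$ has positive upper and lower bounds on $\Sigma$ independent of the choice. The angle swept is small by the Cauchy--Schwarz inequality. The earlier part of the solution is unchanged. The later part, together with its potential, is only rotated and shifted in time.

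By \eqref{eq: p} and \eqref{eq: pg}, for $\psi$ supported in $\Sigma$,
$$I(pg\psi)\le\int_\Sigma u^2\,(C\psi_s^2-c\psi^2)\,ds,$$
with $C,c>0$ independent of the choice of $u$. Take $L$ functions $\psi_j$ with disjoint supports inside $\Sigma$, each equal to $1$ on some interval. Choose $u$ to place a fixed share of $\int u^2ds$ on each of these intervals, and to be very small wherever some $\psi_j$ has non-zero derivative. Then $\ind I\ge L$.

Join this choice to the original one by linear interpolation of $u^2$, and let $\iota(\lambda)$, $\lambda\in[0,1]$, be the value of $\ind I$. It is finite, since the initial part is unchanged and $q>0$ near the final collision. Simple zeros persist under perturbation, so $\iota$ is lower semicontinuous by Lemma \ref{lem: Sturm}(a).

For a given $\lambda_0$, Lemma \ref{lem: Sturm}(c) provides a solution of the scalar equation with exactly $\iota(\lambda_0)$ zeros. For $\lambda$ near $\lambda_0$, consider the solution agreeing with it before $\Sigma$. It has the same number of zeros down to a fixed small radius, and at most one more afterwards, because $q>0$ there. Thus $\iota(\lambda_0)\le\iota(\lambda)\le\iota(\lambda_0)+1$. By connectedness, $\iota$ omits no integer between $n+2$ and $L$. Since $L$ is arbitrary, Lemma \ref{lem: reduce}(b) finishes the proof. \qed

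\section{Application to Gutzwiller's potential}\label{sec: app}

\begin{lem}\label{lem: Hardy}
If $(\log\uh)_{\tht\tht}\ge-\bt^2/2$ on $\mathbb S^1$, then every non-homothetic zero energy solution has $m^-(x)\le1$.
\end{lem}

\begin{proof}
For $f=1/V$, equation \eqref{eq: frame} and $V^2=2U$ give
$$f(-\ddot f+qf)=\frac{\tr D^2U}{V^2}-\frac{2|\nabla U|^2}{V^4}=\frac12\tr D^2\log U=\frac{(\log\uh)_{\tht\tht}}{2r^2}.$$
Use $P$ as the variable, with $dP=\bt V^2dt$. By \eqref{eq: ground} and $r^2V^2\ge P^2$,
$$I(Y/V)=\bt\int Y_P^2+\frac{(\log\uh)_{\tht\tht}}{2\bt^2r^2V^2}Y^2\,dP\ge\bt\int Y_P^2-\frac{Y^2}{4P^2}\,dP .$$
By Hardy's inequality this is non-negative if $Y$ vanishes at the zero of $P$, when there is one. Hence $\ind I\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: Gz}]
Here $\bt=\frac12$. With $\vartheta=\tht-\pi/2$ we have $\uh=(1+(\mu-1)\sin^2\vartheta)^{-1/2}$, and
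$$(\log\uh)_{\tht\tht}\ge-\frac{(\mu-1)\cos2\vartheta}{1+(\mu-1)\sin^2\vartheta}\ge-\frac18 .$$
So $m^-(x)\le1$ by Lemma \ref{lem: Hardy}.

Suppose there is no positive turning time. By Lemma \ref{lem: limit}, $\vartheta$ increases from $0$ to a multiple $\vartheta^+$ of $\pi/2$, and $v$ increases from $0$ to $\sqrt{2\uh(\vartheta^+)}$, with
$$\frac{dv}{d\vartheta}=\frac12\sqrt{2\uh-v^2}.$$
Since $\uh<1$ except at multiples of $\pi$, the derivative of $\arcsin(v/\sqrt2)$ is less than $\frac12$ almost everywhere. Hence $\arcsin\sqrt{\uh(\vartheta^+)}<\vartheta^+/2$. This excludes $\vartheta^+=\pi/2$, where $\uh>\frac12$, and $\vartheta^+=\pi$, where $\uh=1$.

So $\vartheta^+\ge3\pi/2$. As $3\pi/2$ is a minimizer of $\uh$, we get $v<v_*:=\sqrt{2\min\uh}$ on $[0,3\pi/2)$. But the derivative of $\arcsin(v/v_*)$ is at least $\frac12$ on this interval, so this function would exceed $\pi/2$, which is impossible.

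Thus there is a positive turning time, and by symmetry a negative one. By Theorem \ref{thm: zero}, $2\le i(x)\le m^-(x)+1\le2$.
\end{proof}

\section{Appendix: Sturm theory on an open interval}

Let $q$ be continuous on $(T^-,T^+)$, and let $I(y)=\int\dot y^2+qy^2\,dt$ on compactly supported functions. In this section a \emph{solution} means a non-trivial solution of $\ddot y=qy$. We use two classical facts. By the Morse index theorem, the index of $I$ on $W_0^{1,2}(a,b)$ is the number of zeros in $(a,b)$ of a solution vanishing at $a$, or equally of one vanishing at $b$. By Sturm's separation theorem, the zeros of two independent solutions interlace.

\begin{lem}\label{lem: Sturm}
\begin{enumerate}
\item[(a).] The supremum of the numbers of zeros of solutions is $\ind I+1$, and every solution has at least $\ind I$ zeros.
\item[(b).] Let $p$ be a solution with $n<+\infty$ zeros. Then the limit \eqref{eq: S} exists. Moreover $\ind I=n$ if $\cs>0$, and $\ind I=n-1$ if $\cs\le0$.
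\item[(c).] If $\ind I<+\infty$, some solution has exactly $\ind I$ zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows at once from the two facts above.

For (b), take a solution $y$ with $p\dot y-\dot py=1$ and put $F=y/p$, so that $\dot F=p^{-2}$. Near a zero $t_j$ of $p$,
$$F(t)=-\frac1{\dot p(t_j)^2(t-t_j)}+c_j+o(1)$$
for some constant $c_j$. Therefore
\begin{equation}\label{eq: SF}
\cs=F(T^+)-F(T^-).
\end{equation}
Up to a factor, every solution independent of $p$ has the form $y-cp$, and its zeros are the points where $F=c$. If $n=0$, then $\cs>0$ and there is at most one such point, so $\ind I=0$. If $n\ge1$, there is exactly one between any two consecutive zeros of $p$. There is one before $t_1$ if and only if $c>F(T^-)$, and one after $t_n$ if and only if $c<F(T^+)$. So the largest number of zeros of a solution is $n+1$ if $\cs>0$, and $n$ otherwise. Now (b) follows from (a).

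For (c), take any solution $p$. If $\cs>0$, then $p$ has $\ind I$ zeros. Otherwise $F(T^-)$ is finite, and $y-F(T^-)p$ has $n-1=\ind I$ zeros.
\end{proof}

\end{document}
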